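\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rhoext}{\rho^{\mathrm{ext}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Optimal Size of Periodic Extensions of Mat\'ern Covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exact sampling of a stationary Gaussian field by the fast Fourier transform requires a positive definite periodic extension of its covariance, and the cost is governed by the size of the torus. For Mat\'ern covariances with smoothness $\nu$ and correlation length $\lambda$, Bachmayr, Graham, Nguyen and Scheichl showed in dimensions $d\le3$ that a size of order $1+\lambda\max\{\nu^{1/2}(1+\abs{\log\nu}),\nu^{-1/2}\}$ suffices. We determine the smallest possible size, over all extensions, up to a factor depending only on $d$, for all $\nu,\lambda>0$ and all $d$. We do the same for the smallest radius of a positive definite truncation. As $\nu\to\infty$ we also obtain the sharp constant: the smallest half-period is asymptotic to $\sqrt2\,\ell\lambda\sqrt\nu$, where $\ell=0.6627\ldots$ is the Laplace limit, and a smooth truncation attains this. For $\nu$ below and bounded away from $1$, a torus of bounded size suffices for every $\lambda$.

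\smallskip
\noindent\emph{Keywords.} Gaussian random fields, circulant embedding, positive definite extension, Mat\'ern covariances, Laplace limit

\smallskip
\noindent\emph{Mathematics Subject Classification.} 60G60, 42A82, 30D15, 65T40
\end{abstract}

\maketitle

\section{Introduction}

A stationary Gaussian random field on a torus is diagonal in the Fourier basis, so it can be sampled exactly on a uniform grid by one fast Fourier transform (FFT). Circulant embedding \cite{DN,WC} and its variants carry this over to a bounded domain by realizing the given field as the restriction of a periodic one. The work grows with the volume of the torus. This paper determines how small the torus can be for the Mat\'ern covariance $\rho$ with smoothness $\nu>0$ and correlation length $\lambda>0$.

We take the domain to lie in $[-\frac12,\frac12]^d$, so that only the values of $\rho$ on $Q:=[-1,1]^d$ matter. Call $\gamma\ge1$ \emph{admissible} if some continuous real positive definite function $\rhoext$, of period $2\gamma$ in each coordinate, agrees with $\rho$ on $Q$. The usual source of such functions is truncation. If $\psi$ is continuous, real and positive definite, equals $\rho$ on $Q$ and vanishes for $\abs x\ge\kappa$, then
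\begin{equation}\label{period}
 \rhoext(x)=\sum_{n\in\Z^d}\psi(x+2\gamma n)
\end{equation}
shows that every $\gamma\ge(\kappa+1)/2$ is admissible. Since $\rho>0$, we can always write $\psi=\rho\varphi$ with a cutoff function $\varphi$. Let $\kappa^*$ be the infimum of all such radii $\kappa$, and let $\gamma^*$ be the infimum of all admissible $\gamma$. Then
\begin{equation}\label{trivial}
 1\le\gamma^*\le\tfrac12(\kappa^*+1)\le\kappa^* .
\end{equation}
We address two questions.
\begin{itemize}
\item[I] How does $\kappa^*$ depend on $\nu$ and $\lambda$?
\item[II] How does $\gamma^*$ depend on $\nu$ and $\lambda$? In particular, is anything gained by extensions that do not come from a truncation?
\end{itemize}

Explicit extensions for covariances of low smoothness were constructed in \cite{S02,GSPSJ,MS}. Bachmayr, Cohen and Migliorati \cite{BCM} proved that $\kappa^*<\infty$ for a class containing all Mat\'ern covariances. The closest earlier result is due to Bachmayr, Graham, Nguyen and Scheichl \cite[Thm.~10]{BGNS}. For $d\le3$ and a cutoff built from B-splines, they obtained
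\begin{equation}\label{old}
 \kappa^*\le C\bigl(1+\lambda\max\{\nu^{1/2}(1+\abs{\log\nu}),\,\nu^{-1/2}\}\bigr).
\end{equation}
For the classical embedding on a grid of spacing $h$, the sufficient condition in \cite{GKNSS} involves $\abs{\log h}$ as well, and \cite{PLKT} gives formulas fitted to computed sizes. The method of \cite{KS} avoids the enlargement but perturbs the covariance. We know of no improvement of \eqref{old}, and of no earlier lower bound matching it in any regime.

Our first result concerns large $\nu$. Let $\ell=0.66274\ldots$ be the Laplace limit \cite{Finch}, the positive zero of
\begin{equation}\label{eta}
 \eta(t):=\sqrt{1+t^2}+\log\frac{t}{1+\sqrt{1+t^2}} .
\end{equation}
We prove in Corollary \ref{cor:sharp} that, uniformly in $\lambda$ and for all sufficiently large $\nu$,
\begin{equation}\label{sharp}
 \gamma^*=\sqrt2\,\ell\,\lambda\sqrt\nu+O\Bigl(1+\frac{\lambda\log\nu}{\sqrt\nu}\Bigr),\qquad
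 \kappa^*=2\sqrt2\,\ell\,\lambda\sqrt\nu+O\Bigl(1+\frac{\lambda\log\nu}{\sqrt\nu}\Bigr).
\end{equation}
Thus the logarithm in \eqref{old} is superfluous, and for large $\nu$ smooth truncation is asymptotically optimal among all periodizations. The upper bound comes from an explicit construction with explicit constants (Theorem \ref{thm:upper}). The lower bound holds for every periodic positive definite function that agrees with $\rho$ near the origin (Theorem \ref{thm:lower}).

Our second result, Theorem \ref{thm:all}, answers both questions up to constants for all parameters. Put
\begin{equation}\label{defR}
 T:=2+\frac{\lambda(1+\nu)}{\sqrt{2\nu}},\qquad F(s):=\int_1^Tt^{2s-1}\,\rd t,\qquad R(s):=\Bigl(\frac{F(s)}{F(s-1)}\Bigr)^{1/2}.
\end{equation}
Then, with constants depending only on $d$,
\begin{equation}\label{all}
 \kappa^*\asymp R(\nu),\qquad\gamma^*\asymp R(\nu-1)\qquad\text{for all }\nu,\lambda>0 .
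\end{equation}
Here $1\le R\le T$, and $T$ has the order of the right side of \eqref{old} without the logarithm. For fixed $\nu$ and $\lambda\to\infty$, where \eqref{old} is linear in $\lambda$, the true orders are as follows.
\[
\begin{array}{c|ccccc}
 &0<\nu<1&\nu=1&1<\nu<2&\nu=2&\nu>2\\\hline
 \kappa^*&\lambda^\nu&\lambda/\sqrt{\log\lambda}&\lambda&\lambda&\lambda\\
 \gamma^*&1&\sqrt{\log\lambda}&\lambda^{\nu-1}&\lambda/\sqrt{\log\lambda}&\lambda
\end{array}
\]
For fixed $\lambda$ and $\nu\to0$, where \eqref{old} has order $\nu^{-1/2}$, we obtain $\kappa^*\asymp\abs{\log\nu}^{1/2}$ and $\gamma^*\asymp1$. All our extensions retain the decay $j^{-1-2\nu/d}$ of the covariance eigenvalues.

Section \ref{sec:prelim} collects the tools. Section \ref{sec:smooth} treats smooth truncation, and also removes the logarithm and the restriction on $d$ for the particular cutoff of \cite{BGNS}. Section \ref{sec:lower} proves the sharp lower bound, and Section \ref{sec:all} proves \eqref{all}. Section \ref{sec:concl} discusses consequences and limitations.

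We write $B_r$ for the open Euclidean ball of radius $r$ about the origin. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $d$ unless stated otherwise, and $A\asymp B$ means $A\lesssim B\lesssim A$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fourier transforms}
We use $\widehat f(\omega)=\int_{\R^d}f(x)e^{-\ri\omega\cdot x}\,\rd x$ and denote the inverse transform by $f^\vee$. By Bochner's theorem, a continuous real positive definite function equals $\int e^{\ri\omega\cdot x}\,\rd\sigma(\omega)$ for a symmetric finite measure $\sigma\ge0$, its spectral measure. The function has period $2\gamma$ in each coordinate exactly when $\sigma$ is carried by $\frac\pi\gamma\Z^d$. The Fourier coefficients of \eqref{period} are proportional to $\widehat\psi(\pi k/\gamma)$.

Let $H$ be an even function on $\R$ with $\int(1+\abs s)^{d-1}\abs{H(s)}\,\rd s<\infty$. Let $f_d(\abs x)$ be the inverse transform of $H(\abs\omega)$ on $\R^d$. For odd $d$ we have the classical relation (see, e.g., \cite{Wen})
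\begin{equation}\label{walk}
 f_d(r)=\Bigl(-\frac1{2\pi r}\frac{\rd}{\rd r}\Bigr)^{(d-1)/2}f_1(r),\qquad r>0 .
\end{equation}
In particular, $f_d$ vanishes on every open interval of $(0,\infty)$ on which $f_1$ vanishes.

\subsection{Covariance functions}
Throughout, $a:=\sqrt{2\nu}/\lambda$. The Mat\'ern covariance and its transform are
\begin{gather}
 \rho(x)=\frac{2^{1-\nu}}{\Gamma(\nu)}(a\abs x)^\nu K_\nu(a\abs x)
 =\frac1{\Gamma(\nu)}\int_0^\infty e^{-a^2\abs x^2/(4s)}e^{-s}s^{\nu-1}\,\rd s,\label{mixture}\\
 \widehat\rho(\omega)=\widehat\rho(0)\,\bigl(1+\abs\omega^2/a^2\bigr)^{-(\nu+d/2)}.\label{FT}
\end{gather}
The restriction of $\rho$ to a linear subspace is the Mat\'ern covariance of that subspace with the same $\nu$ and $a$. Restriction also preserves positive definiteness.

\subsection{Bessel functions}
For $0<x\le1$, $0<t\le1$ and $0\le y<1$, let
\[
 \Theta(x):=\frac{x\,e^{\sqrt{1-x^2}}}{1+\sqrt{1-x^2}},\qquad
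 \Phi_t(y):=ty+\log\Theta\bigl(t\sqrt{1-y^2}\bigr).
\]
The function $\Theta$ is familiar from the theory of Kapteyn series \cite{Wat}. The following two elementary lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:phi}
For $0<t\le1$ we have $\Phi_t'\le t$, and the maximum of $\Phi_t$ is $\eta(t)$, attained at $y_t=t/\sqrt{1+t^2}$. Moreover, $\eta'(t)\ge\sqrt2$.
\end{lemma}

\begin{lemma}\label{lem:bessel}
For $\mu\ge2$ and $0<x\le1$ we have $J_\mu(\mu x)\ge\Theta(x)^\mu/(e\sqrt\mu)$.
\end{lemma}

We also use the standard bounds $\abs{J_\mu(x)}\le1$ for $x\ge0$ and $\abs{z^{-\mu}J_\mu(z)}\le C_\mu e^{\abs{\Im z}}$ for $z\in\C$, both valid for $\mu\ge0$; see \cite{Wat}. Powers of $1+z^2$ are principal branches on the slit plane
\[
 \Omega:=\C\setminus\{\ri y:\ y\in\R,\ \abs y\ge1\}.
\]

\section{Smooth Periodization}\label{sec:smooth}

In this section we find cutoffs $\varphi$ with
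\begin{equation}\label{twosided}
 \tfrac12\widehat\rho\le\widehat{\rho\varphi}\le\tfrac32\widehat\rho\qquad\text{on }\R^d .
\end{equation}
This gives positive definiteness and preserves the eigenvalue decay. We begin with a class of cutoffs that contains the B-spline cutoff of \cite[Sec.~4]{BGNS}. The strategy is that of \cite{BCM,BGNS}, but we bound the derivatives by a single Cauchy estimate.

\begin{proposition}\label{prop:spline}
Let $p=\lceil\nu+d/2\rceil$ and $P=2p+1$. Let $\phi\in C^{2p}(\R)$ take values in $[0,1]$, with $\phi=1$ on $[0,\kappa/2]$, $\phi=0$ on $[\kappa,\infty)$, and $\abs{\phi^{(j)}}\le(4P/\kappa)^j$ for $j\le2p$. If $a\kappa\ge56\sqrt d\,p$, then $\varphi(x)=\phi(\abs x)$ satisfies \eqref{twosided}.
\end{proposition}

\begin{proof}
By scaling we may take $a=1$. Put $\theta=1-\varphi$. Fix $x$ with $\abs x\ge\kappa/2$, and for complex $\abs z\le\kappa/8$ let $r(z)=(\abs x^2+2x_1z+z^2)^{1/2}$. Then $\Re r(z)^2\ge\abs x^2/4$ and $\bigl|r(z)-\abs x\bigr|\le2\abs z\le\kappa/4$. By \eqref{mixture}, the continuation of $\rho(x+ze_1)$ is bounded by $\rho(x/2)$. The Taylor polynomial of degree $2p$ of $1-\phi$ at $\abs x$, evaluated at $r(z)$, is bounded by $\sum_jP^j/j!\le e^P$. The product of these two analytic functions has the same derivatives at $z=0$ as $(\rho\theta)(x+ze_1)$, up to order $2p$. Hence
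\[
 \abs{\partial_1^k(\rho\theta)(x)}\le k!\,(8/\kappa)^ke^P\rho(x/2)\le e^P\rho(x/2),\qquad k\le2p .
\]
Since $\rho\theta$ is radial and vanishes on $B_{\kappa/2}$, the cases $k=0$ and $k=2p$ give
\[
 (1+\abs\omega^2)^p\,\abs{\widehat{\rho\theta}(\omega)}\le2^{p+d}e^P\int_{\abs x\ge\kappa/4}\rho\,\rd x .
\]
By \eqref{mixture}, $\int\rho\,e^{\pm x_j/2}\,\rd x=(4/3)^{\nu+d/2}\widehat\rho(0)$. The last integral is therefore at most $2d(4/3)^pe^{-\kappa/(8\sqrt d)}\widehat\rho(0)$. Using $2d\le2^d$ and $d\le2p-1$, we bound the right side by $\frac e4\bigl(\frac{128}3e^{-5}\bigr)^p\widehat\rho(0)\le\frac12\widehat\rho(0)$. Now \eqref{FT} gives $\abs{\widehat{\rho\theta}}\le\frac12\widehat\rho$.
\end{proof}

To reach the optimal constant we construct the truncation in the frequency domain. The main ingredient is a Bessel function of $\sqrt{1+z^2}$, a variant with imaginary shape parameter of the transform of the Kaiser--Bessel window \cite{Lew}. The resulting cutoff need not be monotone.

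\begin{theorem}\label{thm:upper}
Let $d\ge1$, let $\nu,\lambda,L>0$, and put $\mu=\max\{2\nu+d+2,\,18\}$. If
\[
 \kappa>L+\frac{\lambda}{\sqrt{2\nu}}\,\bigl(2\ell\mu+4\log\mu\bigr),
\]
then there is a real radial $\varphi\in C_0^\infty(B_\kappa)$ with $\varphi=1$ on $B_L$ that satisfies \eqref{twosided}.
\end{theorem}

\begin{proof}
By scaling we may take $a=1$. Restriction from $\R^{d+1}$ to $\R^d$ integrates Fourier transforms over the last variable, so it preserves \eqref{twosided}. If $d$ is even, we therefore replace it by $d+1$. Thus we may assume that $d$ is odd and that $\mu\ge\max\{2m+1,18\}$, where $m:=\nu+d/2$. Put
\[
 \tau:=\ell\mu+2\log\mu,\qquad t:=\tau/\mu\in(\ell,1),
\]
and choose $\varepsilon>0$ with $\kappa':=L+2\tau+2\varepsilon<\kappa$.

\medskip
\noindent\emph{Step 1. Construction.}
Take an even $\chi\in C_0^\infty(-\varepsilon,\varepsilon)$ with $\chi\ge0$ and $\int\chi=1$. Then $\abs{\widehat\chi}\le1$ on $\R$, and $\widehat\chi\ge1$ on $\ri\R$. The function
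\[
 A_0(z):=e^{\ri(L+\tau+\varepsilon)z}\,\widehat\chi(z)\,\frac{J_\mu(\tau\sqrt{1+z^2})}{(1+z^2)^{\mu/2}}
\]
is entire. It is positive on $\ri\R$: for $z=\ri y$ with $\abs y<1$ this follows from Lemma \ref{lem:bessel}, and for $\abs y\ge1$ from the power series of $J_\mu$. Since $\abs{\Im\sqrt{1+z^2}}\le\abs{\Im z}$, we have for every $k$
\begin{equation}\label{growthA}
 \abs{A_0(z)}\le C_k(1+\abs z)^{-k}\times
 \begin{cases}e^{-L\Im z},&\Im z\ge0,\\ e^{\kappa'\abs{\Im z}},&\Im z\le0.\end{cases}
\end{equation}
In Steps 1 and 3, constants may depend on all parameters. Define $y_0$ by
\begin{equation}\label{y0}
 \int_1^\infty(y_0-y)(y^2-1)^{m-1}A_0(\ri y)\,\rd y=0 .
\end{equation}
Being a weighted mean of numbers greater than $1$, it satisfies $y_0>1$. Let $A(z):=(y_0+\ri z)A_0(z)$, and on $\Omega$ set
\[
 h(z):=(1+z^2)^{m-1}A(z),\qquad N:=\int_{-\ri}^{\ri}h(\zeta)\,\rd\zeta,\qquad G(z):=\frac1N\int_{\ri}^zh(\zeta)\,\rd\zeta .
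\]
As $h(\ri y)>0$ for $\abs y<1$, the number $N$ is nonzero and purely imaginary. We have $G(\ri)=0$, $G(-\ri)=-1$ and $G(-\bar z)=\overline{G(z)}$.

By \eqref{y0}, the integral of $h$ along the right side of the upper slit vanishes. Cauchy's theorem in the first quadrant and \eqref{growthA} then give
\begin{equation}\label{ray}
 G(z)=-\frac1N\int_0^\infty h(z+s)\,\rd s,\qquad z\in\Omega,\quad\Re z\ge0,\quad\Im z\ge0 .
\end{equation}

\medskip
\noindent\emph{Step 2. The bound $\abs G\le\frac14$ on $\R$.}
For real $s$ we have $\abs{h(s)}\le\abs{y_0+\ri s}(1+s^2)^{-3/2}\le y_0/(1+s^2)$, because $\mu\ge2m+1$. By \eqref{ray} and symmetry, $\abs G\le\pi y_0/(2\abs N)$ on $\R$. For $0\le y<1$, Lemma \ref{lem:bessel} gives
\[
 h(-\ri y)\ge y_0\,e^{\tau y}J_\mu\bigl(\tau\sqrt{1-y^2}\bigr)\ge\frac{y_0}{e\sqrt\mu}\,e^{\mu\Phi_t(y)} .
\]
By Lemma \ref{lem:phi}, $\Phi_t(y)\ge\eta(t)-(y_t-y)$ on $[0,y_t]$, and $y_t\ge\frac12$. Integration yields $\abs N\ge y_0e^{\mu\eta(t)}/(2e\mu^{3/2})$. The same lemma gives $\mu\eta(t)\ge\sqrt2\,\mu(t-\ell)=2\sqrt2\log\mu$. Hence, as $\mu\ge18$,
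\begin{equation}\label{Gsmall}
 \sup_\R\abs G\le\pi e\,\mu^{3/2-2\sqrt2}\le\tfrac14 .
\end{equation}

\medskip
\noindent\emph{Step 3. Supports.}
Put $U_+:=(1+z^2)^{-m}G$ and $U_-:=(1+z^2)^{-m}(1+G)$. Integrating along the segment $\zeta_s=\ri+s(z-\ri)$, we find
\[
 U_+(z)=\frac1{N(z+\ri)}\int_0^1s^{m-1}\Bigl(\frac{\zeta_s+\ri}{z+\ri}\Bigr)^{m-1}A(\zeta_s)\,\rd s ,
\]
so $U_+$ extends analytically to $\Im z>-1$. Since $1+G(z)=N^{-1}\int_{-\ri}^zh$, the same argument extends $U_-$ to $\Im z<1$. From \eqref{growthA} and \eqref{ray} we obtain, for every $k$,
\[
 \abs{U_+(z)}\le C_k(1+\abs z)^{-k}e^{-L\Im z}\quad(\Im z\ge0),\qquad
 \abs{U_-(z)}\le C(1+\abs z)e^{\kappa'\abs{\Im z}}\quad(\Im z\le0).
\]
The function
\[
 H(z):=U_-(z)+U_+(-z)=(1+z^2)^{-m}\bigl(1+G(z)+G(-z)\bigr)
\]
is analytic for $\Im z<1$ and even near the real axis. It is therefore entire, and $\abs{H(z)}\le C(1+\abs z)e^{\kappa'\abs{\Im z}}$. By the Paley--Wiener--Schwartz theorem, its inverse transform on $\R$ is supported in $[-\kappa',\kappa']$. Moreover,
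\[
 H(\omega)-(1+\omega^2)^{-m}=U_+(\omega)+U_+(-\omega)
\]
decays faster than any power. Shifting the contour upwards shows that $U_+^\vee(x)=0$ for $x>-L$. So the inverse transform of this difference vanishes on $(-L,L)$.

Now define $\psi$ on $\R^d$ by $\widehat\psi(\omega)=\widehat\rho(0)H(\abs\omega)$. By \eqref{walk}, $\psi$ vanishes for $\abs x>\kappa'$, and the $C^\infty$ function $\psi-\rho$ vanishes on $B_L$. Since $\rho$ is positive and smooth away from the origin, $\varphi:=\psi/\rho$ belongs to $C_0^\infty(B_\kappa)$ and equals $1$ on $B_L$. Finally, $\widehat\psi(\omega)=\widehat\rho(\omega)\bigl(1+2\Re G(\abs\omega)\bigr)$, so \eqref{Gsmall} gives \eqref{twosided}.
\end{proof}

\section{Arbitrary Periodization}\label{sec:lower}

We now show that no periodization improves on the constant in Theorem \ref{thm:upper}. The proof uses only that the spectral measure lies on a lattice and has the same moments as that of $\rho$, up to order about $2\nu$. The exponent $\Phi_t$ reappears, this time through the maximum principle.

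\begin{theorem}\label{thm:lower}
There are absolute constants $\nu_0\ge3$ and $C$ with the following property. Let $\nu\ge\nu_0$ and $\lambda,\gamma>0$. If a continuous real positive definite function of period $2\gamma$ in each coordinate agrees with $\rho$ in a neighbourhood of the origin, then
\[
 \gamma\ge\frac\lambda{\sqrt{2\nu}}\,\bigl(2\ell\nu-C\log\nu\bigr).
\]
\end{theorem}

\begin{proof}
By restriction to a coordinate axis and scaling, we may take $d=1$ and $a=1$. Put $m=\nu+\frac12$ and $\mu=2m-4=2\nu-3$. For large $\nu$ there is nothing to prove if $\gamma>\mu$. We may also assume $\gamma\ge2$: otherwise an integer multiple of $\gamma$ lies in $[2,4)$, and the result for that multiple is a contradiction when $\nu$ is large. So let $2\le\gamma\le\mu$. Constants are absolute unless indicated.

\medskip
\noindent\emph{Step 1. An auxiliary function.}
Let $\sigma$ be the spectral measure of the periodic function, and let $w(\omega)=c_\nu(1+\omega^2)^{-m}$ be the spectral density of $\rho$. Put $n=\lfloor\nu\rfloor-1$, so that $\frac32\le m-n<\frac52$. Since $\rho\in C^{2n}$, the measure $\sigma$ has finite moments up to order $2n$, and they equal those of $w$; see \cite[Thm.~2.3.1]{Luk}. For $\Im z>0$ let
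\[
 f_\sigma(z)=\int\frac{\rd\sigma(\omega)}{\omega-z},\qquad f_w(z)=\int\frac{w(\omega)\,\rd\omega}{\omega-z},\qquad g=\frac{f_\sigma-f_w}{\pi c_\nu}.
\]
The quotient $\bigl((1+\omega^2)^n-(1+z^2)^n\bigr)/(\omega-z)$ is a polynomial in $\omega$ of degree less than $2n$. Therefore
\[
 \abs{(1+z^2)^ng(z)}=\frac1{\pi c_\nu}\biggl|\int\frac{(1+\omega^2)^n}{\omega-z}\,(\rd\sigma-w\,\rd\omega)\biggr|
 \le\frac2{\pi\Im z}\int_\R(1+\omega^2)^{n-m}\,\rd\omega\le\frac2{\Im z}.
\]
On the upper half of $\Omega$ define
\begin{equation}\label{defE}
 E(z):=\bigl((1+z^2)^mg(z)+\ri\bigr)\sin\gamma z
 =\frac{(1+z^2)^m}{\pi c_\nu}\bigl(f_\sigma-(f_w-\ri\pi w)\bigr)(z)\,\sin\gamma z .
\end{equation}
The function $f_\sigma(z)\sin\gamma z$ is entire, because $\sigma$ is carried by $\frac\pi\gamma\Z$. The function $f_w-\ri\pi w$ has continuous real boundary values on $\R$, given by the principal value integral, so it extends to $\Omega$ by reflection. Thus $E$ is analytic on $\Omega$ and real on $\R$. It is even because $\sigma$ and $w$ are symmetric. The bound on $g$ gives
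\[
 \abs{E(z)}\le\Bigl(1+\frac{2(1+\abs z)^5}{\abs{\Im z}}\Bigr)e^{\gamma\abs{\Im z}},\qquad z\in\Omega\setminus\R .
\]
To remove the singular factor, let $x\in\R$ and $r=1/\gamma$. On the circle $\abs{z-x}=r$ we have $\abs{(z-x)^2-r^2}=2r\abs{\Im z}$. The maximum principle for $\bigl((z-x)^2-r^2\bigr)E(z)$ then gives $\abs{E(z)}\le C\gamma(1+\abs x)^5$ for $\abs{z-x}\le r/2$. Consequently
\begin{equation}\label{boundE}
 \abs{E(z)}\le C\gamma(1+\abs z)^5e^{\gamma\abs{\Im z}},\qquad z\in\Omega .
\end{equation}

\medskip
\noindent\emph{Step 2. An identity.}
Let $W:=E''+\gamma^2E$. The operator $\partial^2+\gamma^2$ annihilates the term $\ri\sin\gamma z$ in \eqref{defE}. Hence $W_0:=(1+z^2)^{-\mu/2}W$ extends analytically to the whole upper half-plane. Being even, it is entire. Cauchy's estimates and \eqref{boundE} give
\begin{align}
 \abs{W(x)}&\le C\gamma^3(1+\abs x)^5,&&x\in\R,\label{Wreal}\\
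 \abs{1+z^2}^{\mu/2}\abs{W_0(z)}&\le C_\gamma(1+\abs z)^5e^{\gamma\abs{\Im z}},&&\abs z\ge2 .\label{Wglobal}
\end{align}
For \eqref{Wglobal} near a slit, we continue $E$ across the slit. This preserves \eqref{boundE}, since all branches of $(1+z^2)^m$ have the same modulus.

The function $V(y):=E(\ri y)$ on $[0,1)$ satisfies $V'(0)=0$ and $V''-\gamma^2V=-W(\ri y)$. By \eqref{defE}, $V(y)+\sinh\gamma y$ and its derivative tend to zero as $y\uparrow1$. Therefore
\begin{equation}\label{identity}
 \int_0^1W(\ri y)\cosh\gamma y\,\rd y=-\bigl[V'\cosh\gamma y-\gamma V\sinh\gamma y\bigr]_0^1=\gamma .
\end{equation}

\medskip
\noindent\emph{Step 3. The maximum principle.}
Put $t=\max\{\gamma/\mu,\frac12\}$, $\tau=\mu t\ge\gamma$ and $c=1/t\in[1,2]$. For $\Re\zeta\ge0$ let $z$ be given by $1+z^2=c^2-\zeta^2$, and set
\[
 \Psi(\zeta):=W_0(z)\,(c+\zeta)^{\mu-5}e^{-\tau\zeta}.
\]
Since $W_0$ is an entire function of $z^2$, the function $\Psi$ is analytic on the closed right half-plane. For one choice of sign, $\abs{z\pm\ri\zeta}\le\sqrt{c^2-1}$. So \eqref{Wglobal} shows that $\Psi$ is bounded. If $\zeta$ is purely imaginary, then $z$ is real and $\abs{c+\zeta}^2=1+z^2$, and \eqref{Wreal} gives $\abs{\Psi(\zeta)}\le C\gamma^3$. By the Phragm\'en--Lindel\"of principle, this bound holds on the whole half-plane.

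Now take $z=\ri y$ with $0\le y<1$, and put $x=t\sqrt{1-y^2}$. Then $\zeta=c\sqrt{1-x^2}$ and $c+\zeta\le4$, so
\[
 \abs{W(\ri y)}=\abs{\Psi(\zeta)}\,(c+\zeta)^5\Bigl(\frac{c-\zeta}{c+\zeta}\Bigr)^{\mu/2}e^{\tau\zeta}\le C\gamma^3\,\Theta(x)^\mu .
\]
We insert this into \eqref{identity} and use $\cosh\gamma y\le e^{\mu ty}$. Lemma \ref{lem:phi} gives
\[
 1\le C\gamma^2\max_ye^{\mu\Phi_t(y)}\le C\mu^2e^{\mu\eta(t)} .
\]
As $\eta(\frac12)<0$, this forces $t=\gamma/\mu$ when $\nu$ is large. If $t<\ell$, then $\eta(t)\le-\sqrt2(\ell-t)$, and so $\ell\mu-\gamma\le C\log\mu$. The assertion follows.
\end{proof}

Combining Theorem \ref{thm:upper} for $L=\sqrt d$ with Theorem \ref{thm:lower} and \eqref{trivial}, we obtain \eqref{sharp} in the following form.

\begin{corollary}\label{cor:sharp}
There is $C=C(d)$ such that, for all $\nu\ge\nu_0$ and $\lambda>0$,
\[
 \sqrt2\,\ell\lambda\sqrt\nu-C\frac{\lambda\log\nu}{\sqrt\nu}
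 \le\gamma^*\le\frac{\kappa^*+1}2\le
 \sqrt2\,\ell\lambda\sqrt\nu+C\frac{\lambda\log\nu}{\sqrt\nu}+\frac{1+\sqrt d}2 .
\]
\end{corollary}

\section{The Full Parameter Range}\label{sec:all}

It remains to treat bounded $\nu$ together with small $a$, which includes the limits $\lambda\to\infty$ and $\nu\to0$. In this regime, the low frequencies of $\rho$ are close to a polynomial on $Q$, and they can be replaced by a simpler function. This is in the spirit of Stein's intrinsic embedding \cite{S02,GSPSJ}, but our extension is stationary and reproduces $\rho$ exactly. The lower bound for $\kappa^*$ is a smoothed curvature inequality of Boas--Kac type \cite{BK}.

\begin{theorem}\label{thm:all}
Let $R$ be as in \eqref{defR}. There is $C=C(d)$ such that, for all $\nu,\lambda>0$,
\[
 C^{-1}R(\nu)\le\kappa^*\le CR(\nu),\qquad C^{-1}R(\nu-1)\le\gamma^*\le CR(\nu-1).
\]
The upper bound for $\kappa^*$ is achieved by a radial cutoff in $C_0^\infty$, and every $\gamma\ge CR(\nu-1)$ is admissible. The Fourier transform of the truncation, respectively the Fourier coefficients of $\rhoext$, can be taken to lie between two positive multiples of $(1+\abs\omega)^{-2\nu-d}$. These multiples may depend on all parameters.
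\end{theorem}

\begin{proof}
\emph{Step 1. Reduction.}
Note that $T=2+(1+\nu)/a$, and Theorem \ref{thm:upper} provides a truncation of radius $\lesssim T$. The number $R(s)^2$ is the mean of $t^2$ on $[1,T]$ with respect to the weight $t^{2s-3}$. For $s\ge2$ this weight is increasing, so $T^2/3\le R(s)^2\le T^2$. The theorem for $\nu\ge\nu_0$ therefore follows from Theorem \ref{thm:lower} and \eqref{trivial}, where we enlarge $\nu_0$ so that Theorem \ref{thm:lower} gives $\gamma^*\ge\nu/a$. If $\nu<\nu_0$ and $a>1$, then $T\asymp1$ and the theorem is again clear.

From now on let $\nu<\nu_0$ and $a\le1$. Then $1/T\le a\lesssim1/T$ and $T\ge2$. For $j=0,1,2$, the substitution $s=1/t$ gives
\begin{equation}\label{moments}
 F(\nu-j)=\int_{1/T}^1s^{2j-2\nu-1}\,\rd s\asymp\int_0^1\frac{s^{2j}\,\rd s}{(a^2+s^2)^{\nu+1/2}},\qquad F(\nu-j)\gtrsim1 .
\end{equation}

\medskip
\noindent\emph{Step 2. Lower bounds.}
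By restriction we may take $d=1$. Fix an even $\chi\in C_0^\infty(-1,1)$ with $\widehat\chi\ge0$ on $\R$ and $\widehat\chi>0$ on $[-1,1]$. Let $\sigma$ be the spectral measure of any positive definite function that equals $\rho$ on $[-1,1]$. Then
\[
 A_j:=\int\omega^{2j}\widehat\chi(\omega)\,\rd\sigma(\omega)=(-1)^j\int\chi^{(2j)}\rho\,\rd x
\]
does not depend on the extension. Evaluating it for $\rho$ itself and using \eqref{moments}, we get $A_j\asymp c\,F(\nu-j)$ for $j=0,1,2$, where $c>0$ is the normalizing factor of the spectral density.

If $\gamma$ is admissible, we may take $\sigma$ on $\frac\pi\gamma\Z$. Then $A_2\ge(\pi/\gamma)^2A_1$, which means $\gamma\gtrsim R(\nu-1)$.

If $\psi$ is a truncation of radius $\kappa$, then $\sum_n(-1)^n\psi(x+(\kappa+1)n)$ equals $\rho$ on $[-1,1]$. By Poisson summation it is positive definite, with spectral measure on the odd multiples of $\pi/(\kappa+1)$. Hence $A_1\ge\pi^2(\kappa+1)^{-2}A_0$, and $\kappa\gtrsim R(\nu)$.

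\medskip
\noindent\emph{Step 3. Splitting off the low frequencies.}
We prove both upper bounds together, with $k=1$ for $\kappa^*$ and $k=2$ for $\gamma^*$. Let $\delta\in(0,\frac12]$ be a constant, to be fixed in Step 5; implied constants do not depend on it. Put $\beta:=\delta/R(\nu-k+1)\le\frac12$, so that
\begin{equation}\label{beta}
 \beta^2F(\nu-k+1)=\delta^2F(\nu-k).
\end{equation}
We need an extension of size $\lesssim1/\beta$. If $\beta\le a$, Theorem \ref{thm:upper} provides one. So let $a<\beta$.

Put $m=\nu+d/2$ and $f(\omega)=(a^2+\abs\omega^2)^{-m}$, so that $f^\vee$ is a positive multiple of $\rho$. Fix an even integer $M\ge2\nu_0+d+1$, and let $K=M+d$. With $q=(\beta^2-a^2)/(\beta^2+\abs\omega^2)\in(0,1)$, the binomial series gives
\[
 f=(\beta^2+\abs\omega^2)^{-m}\sum_{n\ge0}b_nq^n,\qquad b_n=\frac{\Gamma(m+n)}{\Gamma(m)\,n!}.
\]
Write $f=f_0+f_1$, where $f_0$ consists of the terms with $n<K$. Each of these terms is a positive multiple of the transform of a Mat\'ern covariance, with $\beta$ in place of $a$ and $\nu+n$ in place of $\nu$. Applying Theorem \ref{thm:upper} to each, we obtain a radial function $\psi_0$, supported in a ball of radius $\lesssim1/\beta$, with
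\begin{equation}\label{reserve}
 \psi_0=f_0^\vee\ \text{ on }B_{\sqrt d},\qquad\tfrac12(\beta^2+\abs\omega^2)^{-m}\le\widehat\psi_0\le\tfrac32f .
\end{equation}

Since $b_{n+K}\asymp b_n$, we have
\[
 f_1\asymp q^Kf\asymp(1-a^2/\beta^2)^K\min\{1,\beta/\abs\omega\}^{2K}f .
\]
As $f$ is radially decreasing and $2K>M+d$, it follows that
\[
 u_j:=\int\abs\omega^jf_1\,\rd\omega\asymp(1-a^2/\beta^2)^K\int_{\abs\omega\le\beta}\abs\omega^jf\,\rd\omega,\qquad0\le j\le M .
\]
Using \eqref{moments}, we conclude that
\begin{equation}\label{uj}
 u_j\lesssim\beta^{j-i}u_i\quad(0\le i\le j\le M),\qquad u_{2k-2}\lesssim F(\nu-k+1).
\end{equation}
The radial function $u:=f_1^\vee$ satisfies $\abs{\partial^\alpha u}\le u_{\abs\alpha}$ for $\abs\alpha\le M$.

\medskip
\noindent\emph{Step 4. Replacing the low frequencies.}
For $k=1$, let $v(x)=u(0)v_1(\beta x)$, where $v_1\in C_0^\infty(B_1)$ is a fixed radial positive definite function with $v_1(0)=1$.

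For $k=2$, let $\gamma\ge\pi/\beta$. By \eqref{uj} we can choose a positive $\xi\in\frac\pi\gamma\Z$ with $u_2/u_0\le\xi^2\lesssim\beta^2$. Put
\[
 v(x)=(2\pi)^{-d}\Bigl(u_0-\frac{u_2}{d\,\xi^2}\sum_{j=1}^d(1-\cos\xi x_j)\Bigr).
\]
This function has period $2\gamma$ and nonnegative Fourier coefficients. It has the same value and the same Hessian at the origin as $u$.

In both cases $E:=u-v$ is even, and its derivatives of order less than $2k$ vanish at the origin. For $2k\le\abs\alpha\le M$, \eqref{uj} and \eqref{beta} give
\[
 \abs{\partial^\alpha E}\lesssim\beta^{\abs\alpha-2k+2}u_{2k-2}\lesssim\delta^2F(\nu-k)\,\beta^{\abs\alpha-2k}\qquad\text{on }\R^d .
\]
Using Taylor's formula for the lower derivatives, we obtain for every $s\in[\beta,1]$
\begin{equation}\label{Ebound}
 \abs{\partial^\alpha E(x)}\lesssim\delta^2F(\nu-k)\,s^{\abs\alpha-2k},\qquad\abs x\le2\sqrt d/s,\quad\abs\alpha\le M .
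\end{equation}

\medskip
\noindent\emph{Step 5. Spreading the error over all scales.}
Fix a radial $\chi_1\in C_0^\infty(B_{2\sqrt d})$ with $\chi_1=1$ on $B_{\sqrt d}$, and put
\[
 \widetilde E(x):=\frac{E(x)}Z\int_\beta^1\chi_1(sx)\,s^{2k-2\nu-1}\,\rd s,\qquad Z:=\int_\beta^1s^{2k-2\nu-1}\,\rd s .
\]
Then $\widetilde E=E$ on $B_{\sqrt d}$, and $\widetilde E$ vanishes for $\abs x\ge2\sqrt d/\beta$. By \eqref{moments} and \eqref{beta},
\[
 Z\ge F(\nu-k)-\beta^2F(\nu-k+1)\ge\tfrac34F(\nu-k).
\]
By \eqref{Ebound} and integration by parts, the transform of $E\,\chi_1(s\,\cdot)$ is bounded in modulus by a constant times $\delta^2F(\nu-k)s^{-2k-d}(1+\abs\omega/s)^{-M}$. Since $1\le2m\le M-1$, we get
\[
 \bigl|\widehat{\widetilde E}(\omega)\bigr|\lesssim\delta^2\int_\beta^1s^{-2m-1}(1+\abs\omega/s)^{-M}\,\rd s\lesssim\delta^2(\beta^2+\abs\omega^2)^{-m}.
\]
We now fix $\delta=\delta(d)$ so small that the left side is at most $\frac14(\beta^2+\abs\omega^2)^{-m}$. By \eqref{reserve}, the transform of $\psi_0+\widetilde E$ then lies between $\frac14(\beta^2+\abs\omega^2)^{-m}$ and $2f$. On the closure of $B_{\sqrt d}$, which contains $Q$,
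\[
 \psi_0+\widetilde E+v=f_0^\vee+u=f^\vee .
\]

For $k=1$, a positive multiple of $\psi_0+\widetilde E+v$ is the required truncation, of radius $\lesssim1/\beta$. It is radial. It is smooth away from the origin because $u=f^\vee-f_0^\vee$ is, so the associated cutoff belongs to $C_0^\infty$.

For $k=2$ and any $\gamma\ge C/\beta$, we periodize $\psi_0+\widetilde E$ as in \eqref{period}, add $v$, and normalize. In both cases the transform of $v$ is nonnegative and either rapidly decreasing or finitely supported, which gives the last assertion of the theorem.
\end{proof}

\section{Conclusions}\label{sec:concl}

For every $\nu$, $\lambda$ and $d$, exact samples on a grid of spacing $h\le1$ can be drawn by an FFT on $O\bigl((R(\nu-1)/h)^d\bigr)$ points. No extension of the continuous field to a cubic torus does better by more than a factor depending on $d$. For $\nu>2$, truncation already gives the optimal order. For $\nu\le2$ and long correlation lengths it does not, but the optimal order is recovered by adding a constant and $d$ cosines to a periodized function of compact support. In particular, for $\nu\le\nu_1<1$ one torus, depending only on $d$ and $\nu_1$, serves all parameters. This applies directly when $\nu$ and $\lambda$ are drawn from a hyperprior, as discussed in \cite[Sec.~6]{BGNS}, and the prior on $\lambda$ then need not have compact support.

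Some questions are not settled here. The constants in Theorem \ref{thm:all} are not optimized, and we have not identified the bounded term in \eqref{sharp}. Our lower bounds concern extensions of the continuous field, so a smaller embedding may exist on a fixed coarse grid. We have not tested the new extensions numerically.

\appendix
\section{Proofs of Auxiliary Results}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:phi}]
From $(\log\Theta)'(x)=\sqrt{1-x^2}/x$ we obtain
\[
 \Phi_t'(y)=t-\frac{y\sqrt{1-t^2+t^2y^2}}{1-y^2}.
\]
This is at most $t$, is strictly decreasing in $y$, and vanishes at $y_t$. With $s=\sqrt{1+t^2}$ we have $ty_t=t^2/s$ and $\Theta(t\sqrt{1-y_t^2})=\Theta(t/s)=te^{1/s}/(1+s)$. Hence $\Phi_t(y_t)=\eta(t)$. Finally, $\eta'(t)=s/t\ge\sqrt2$ for $t\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bessel}]
Up to the first positive zero of $J_\mu$, the function $q(u)=uJ_\mu'(u)/J_\mu(u)$ satisfies $uq'=\mu^2-u^2-q^2$. Let $s(u)=\sqrt{\mu^2-u^2}$. Since $q(u)=\mu-u^2/(2\mu+2)+O(u^4)$, we have $q>s$ for small $u>0$. At a first point of $(0,\mu)$ where $q=s$ we would have $q'=0>s'$, which is impossible. Since $q\to-\infty$ at the first zero of $J_\mu$, it follows that $J_\mu>0$ on $(0,\mu]$ and $q>s$ on $(0,\mu)$. The last inequality says that $J_\mu(\mu x)/\Theta(x)^\mu$ increases on $(0,1]$. Its limit as $x\to0$ is $\mu^\mu e^{-\mu}/\Gamma(\mu+1)$. By Stirling's bound $\Gamma(\mu+1)\le\sqrt{2\pi\mu}\,\mu^\mu e^{-\mu+1/(12\mu)}$, this limit is at least $1/(e\sqrt\mu)$ for $\mu\ge2$.
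\end{proof}

\end{document}
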